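\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\cA{\mathcal{A}}
\def\cG{\mathcal{G}}
\def\cM{\mathcal{M}}
\def\fp{\mathfrak{p}}
\def\Fr{\mathrm{Fr}}
\def\Tr{\mathrm{Tr}}
\def\Lie{\mathop{\mathrm{Lie}}}
\def\ord{\mathop{\mathrm{ord}}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Equidistribution of supersingular points]{Equidistribution of supersingular points on unitary Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The distribution of supersingular points is studied for compact unitary Shimura varieties of signature $(n,1)$ at split primes. For every $n\geq 2$ we prove a Chebotarev theorem and bounds for character sums over these points, with a saving of $p^{-(n-1)/2}$.
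\end{abstract}
\maketitle

\section{Introduction}
This paper is concerned with the position of the supersingular points inside a Shimura variety in characteristic $p$. The model for the problem is the set of supersingular $j$-invariants. It has about $p/12$ elements, all in $\F_{p^2}$ \cite{De}, and one expects them to be equidistributed: for instance, $j-1$ should be a square for half of them. The difficulty is that the size of the set is only the square root of the size of the field, and at this size the estimates of Weil and Deligne give nothing. The same problem, with the same difficulty, arises for the unitary Shimura varieties of signature $(n,1)$ at split primes, of which the curves are the case $n=1$. We solve it for compact varieties of every dimension $n\geq 2$.
\medskip

Let $F$ be a CM field with $[F:\Q]>2$. Take a hermitian space over $F$ of dimension $n+1\geq 3$ which has signature $(n,1)$ at one infinite place and is definite at the others. Let $X$ be a geometrically connected component of the associated moduli variety of abelian varieties, with neat level. It is a compact quotient of the complex $n$-ball. We regard it as a variety over a sufficiently large number field $K$, and it carries an ample line bundle $\omega$ (see \ref{subsec-shimura}).

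Let $v$ be a prime of $K$ with residue field $\F_p$, outside a finite set depending on $X$. We call such primes {\it admissible}; they have density one among the primes of $K$. The reduction $X_v$ carries a one dimensional $p$-divisible group $\cG$ of height $n+1$. A point of $X_v$ is {\it supersingular} if $\cG$ is connected there, that is, if it lies in the basic Newton stratum. Let $\Sigma$ be the set of supersingular points, and $k=\F_{p^{n+1}}$. Then
$$
\Sigma\subset X_v(k),\qquad |\Sigma|=(\omega^n)\prod_{j=1}^n(p^j-1).
$$
So $|\Sigma|$ is again of the order of $|X_v(k)|^{1/2}$. An example with $F=\Q(\zeta_5)$ and $n=2$ is given by the Jacobians of the curves $y^5=x(x-1)(x-\lambda)(x-\mu)$ \cite{Sh}. There $\Sigma$ is the locus where the $p$-rank takes its least value $3$.

We test equidistribution on Galois coverings, which may be ramified. If $Y\to X_v\otimes k$ is a $G$-covering which is \'etale over $x\in\Sigma$, let $\sigma_x\subset G$ be the Frobenius class at the $k$-point $x$.

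\begin{thm}[Theorem A]\label{thmA}
Let $Y\to X$ be a geometrically irreducible $G$-covering over $K$. Let $I\subset G$ be generated by the elements which have a fixed point in $Y(\bar K)$. For all but finitely many admissible $v$ there are a normal subgroup $H\supset I$ and a coset $zH$, central in $G/H$, such that
$$
\frac{|\{x\in\Sigma:\ \sigma_x=c\}|}{|\Sigma|}=\frac{|c\cap zH|}{|H|}+O\bigl(p^{-(n-1)/2}\bigr)
$$
for every conjugacy class $c$ of $G$. The implied constant depends only on $Y$. In particular, the main term is $|c|/|G|$ if $Y$ has no non-trivial \'etale subcovering.
\end{thm}

A subgroup $H$ cannot be avoided, since supersingular points can split completely in the coverings given by raising the level. Theorem A follows from a statement which is uniform in the covering. We say that a $G$-covering $Y\to T$ of a variety with an ample line bundle $\omega$ has {\it complexity at most} $b$ if there are finitely many $a_i,a'_i\in H^0(Y,\omega^b)$ and a non-zero $\Delta\in H^0(T,\omega^{2b})$ with
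\begin{equation}\label{eq-coord}
\sum_i a_i\cdot g^*a'_i=\begin{cases}\Delta & (g=1)\\ 0& (g\in G,\ g\neq 1).\end{cases}
\end{equation}
Such a covering is \'etale where $\Delta\neq 0$. For an \'etale covering we allow $b=0$ and $\Delta=1$ by convention, and no $a_i$, $a'_i$ are required.

\begin{thm}[Theorem B]\label{thmB}
Let $v$ be admissible, and let $Y\to X_v\otimes k$ be a $G$-covering satisfying the following conditions:
\begin{itemize}
\item[B-1)] $Y$ is geometrically irreducible,
\item[B-2)] $Y$ has complexity at most $b$, with $4b<p-1$.
\end{itemize}
Put $\Sigma_0=\{x\in\Sigma:\Delta(x)\neq 0\}$. Then there is a normal subgroup $H$ of $G$ with the following properties.
\begin{enumerate}
\item The classes $\sigma_x$, $x\in\Sigma_0$, all map to one central element of $G/H$.
\item $Y/H$ is \'etale over $X_v\otimes k$.
\item If $\chi$ is the character of an irreducible complex representation of $G$ which is non-trivial on $H$, then
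$$
\Bigl|\sum_{x\in\Sigma_0}\chi(\sigma_x)\Bigr|\leq(1+5b)\,\chi(1)\,p^{-(n-1)/2}\,|\Sigma|.
$$
\end{enumerate}
\end{thm}

The order of $G$ does not enter, and wild ramification is allowed. Hence theorem B applies to all characters of $k$ and of $k^\times$.

\begin{cor}[Corollary B$'$ (character sums)]\label{corB}
Let $f=s/t$ with non-zero $s,t\in H^0(X_v\otimes k,\omega^b)$ and $0<4b<p-1$. The sums
$$
\sum_{x\in\Sigma,\ t(x)\neq 0}\psi(f(x)),\qquad \sum_{x\in\Sigma,\ st(x)\neq 0}\eta(f(x))
$$
have absolute value at most $(1+5b)p^{-(n-1)/2}|\Sigma|$ in the following cases:
\begin{enumerate}
\item $\psi$ is a non-trivial character of $k$, and $f$ has a pole of order prime to $p$ along some divisor;
\item $\eta$ is a character of $k^\times$ of order $m>1$, and the order of $f$ along some divisor is prime to $m$.
\end{enumerate}
\end{cor}

\begin{cor}[Corollary B$''$ (coordinates)]\label{corbox}
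Let $1,f_1,\ldots,f_r\in K(X)$ be linearly independent over $K$. For admissible $v$, identify $k^r$ with $(\Z/p\Z)^{r(n+1)}$ by any $\F_p$-basis, and let $J\subset k^r$ be a product of intervals. The proportion of the $x\in\Sigma$ at which $(f_1,\ldots,f_r)$ is defined and lies in $J$ is
$$
|J|/|k|^r+O\bigl(p^{-(n-1)/2}(\log p)^{r(n+1)}\bigr),
$$
with an implied constant depending only on $X$ and the $f_i$.
\end{cor}

The closest earlier result is a theorem of Y. Ihara \cite{I} on modular curves: a suitable model over $\F_{p^2}$ has no non-trivial unramified covering in which all supersingular points split. This yields a non-split point, but no information on the proportion of such points. Known equidistribution theorems, such as that of P. Michel for reductions of CM points \cite{Mi}, concern distribution {\it on} the supersingular set, and do not locate the set inside the variety. The difficulty of locating it is also familiar in cryptography \cite{B}. The strata used below and their Hasse invariants are due to M. Harris and R. Taylor \cite{HT} and to T. Ito \cite{It} (see also \cite{JL}). We know of no earlier non-trivial bound for the sums in corollary B$'$.

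Our method does not cover $n=1$, so the problem for $j$-invariants is not settled here. Nor do we determine $H$ when $Y$ has \'etale subcoverings.
\medskip

The proof runs as follows. The last three height strata of $X_v$ are a surface $S$, a curve $C$, and $\Sigma$. The genus of $C$ is so large that Weil's error term for a sum over $C(k)$ exceeds $|\Sigma|$ by a factor of about $p^{(n-1)/2}$. Weil's estimate comes from the Hodge index theorem on $C\times C$, and we replace this surface by a Hecke correspondence $Z$ at $p$ over $S$. The part of $Z$ over $C$ consists of two curves $A$ and $B$, on which the correspondence is given by two different powers of Frobenius. They meet exactly at $\Sigma$, and
$$
(A^2)(B^2)\leq p^{-(n-1)}(A\cdot B)^2 .
$$
Pull $Y$ back to $Z$ by both projections. The inverse images of $A$ and $B$ break up into components indexed by $G$, and the classes $\sigma_x$ describe which components meet. A character sum thus becomes an intersection number, and the Hodge index theorem bounds it. The subgroup $H$ records the connected components of the pull-back, and it is controlled by the purity of the branch locus.

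The use of Gram matrices of Frobenius graphs follows the proof of Weil's estimate in \cite{Gr} and its development in \cite{HP}. The idea of applying the Hodge index theorem to the components of the inverse image of a curve in a covering is M. Nori's \cite{N}. Condition \eqref{eq-coord} is a graded form of the Galois coordinates of Chase, Harrison and Rosenberg \cite{CHR}.

\section{Notations}
Let $G$ be a finite group and $T$ a normal variety. A {\it $G$-covering} of $T$ is a normal scheme $Y$, finite over $T$, with an action of $G$ over $T$, such that every component of $Y$ dominates $T$ and $Y$ is a $G$-torsor over a dense open subset. Thus $T=Y/G$. We do not assume that $Y$ is connected. The pull-back of $\omega$ to a covering or a subvariety is again written $\omega$.

$\Fr$ denotes the relative $p$-power Frobenius of a scheme or of a $p$-divisible group. For a scheme defined over $\F_p$ it is an endomorphism. If $Y$ is a $G$-covering of $X_v\otimes k$, so is its Frobenius twist $Y^{(p)}$, and we have $G$-equivariant maps
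$$
Y\xrightarrow{\ \Fr\ }Y^{(p)}\xrightarrow{\ \Fr^n\ }Y^{(p^{n+1})}=Y .
$$
For $y\in Y(\bar\F_p)$ above an unramified $k$-point $x$, define $\sigma_y\in G$ by $\Fr^{n+1}y=\sigma_y y$. Its conjugacy class is $\sigma_x$.

\section{Preliminaries}
\subsection{Unitary Shimura varieties}\label{subsec-shimura}
Choose a CM type $\Phi$ of $F$, and let $\tau_0\in\Phi$ lie over the indefinite place. Let $\cM$ be the moduli scheme of polarized abelian schemes $(\cA,\lambda)$ with $\mathcal O_F$-action and level $U$ structure attached to our hermitian space (\cite{K}, \S5, \cite{L}, \S1.4). The $\tau$-part of $\Lie\cA$ has rank $1$ for $\tau=\tau_0$, and rank $0$ for the other $\tau\in\Phi$. The dual of the $\tau_0$-part is $\omega$. The unitary group is anisotropic, so $\cM$ is smooth and projective, of relative dimension $n$, away from finitely many primes.

Take an integer $M$ such that $U$ contains every scalar $a\in\hat{\mathcal O}_F^\times$ with $a\equiv 1\bmod M$ and $a\bar a\in\hat\Z^\times$. Let $F'\subset\C$ be the Galois closure of $F$. We require that $K\subset\C$ contain the ray class field of $F'$ modulo $M$, and that $X$ be defined over $K$. A prime $v$ with residue field $\F_p$ is admissible if $p\nmid M$, $p$ is unramified in $K$ and good for the moduli problem, and the fiber $\cM_v$ is smooth and projective. Then $X_v$ is a geometrically connected component of $\cM_v$.

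The prime of $F'$ below $v$ splits completely in the ray class field, so it has a generator $\varpi\equiv1\bmod M$. Also $p$ splits completely in $F$, into the primes $w_\tau=\tau^{-1}(v)$. The element $\varpi_\tau=\tau^{-1}N_{F'/\tau F}(\varpi)$ generates $w_\tau$, and $\prod_\tau\varpi_\tau=N_{F'/\Q}(\varpi)=p$. Put
$$
\fp=\prod_{\tau\in\Phi}w_\tau,\qquad \cG=\cA[w_{\tau_0}^\infty].
$$
Over $\cM_v$, the group $\cG$ has dimension one, height $n+1$ and cotangent bundle $\omega$. The group $\cA[\fp^\infty]$ is the product of $\cG$ and an \'etale group, and $\cA[\bar\fp^\infty]$ is its dual. The following facts are standard (cf. \cite{HT}, III.4). We include the proof since the normalization in (3) matters.

\begin{prop}\label{prop-moduli}
\begin{enumerate}
\item The completion of $\cM_v$ at a geometric point $x$ is the universal deformation space of $\cG_x$ in characteristic $p$.
\item $\omega$ is ample on $\cM_v$.
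\item Let $x:T\to\cM_v$ be a morphism, and $D\subset x^*\cG$ a finite locally free subgroup of order $p^j$. There is a morphism $x/D:T\to\cM_v$ with $(x/D)^*\cG=x^*\cG/D$. This operation is compatible with base change and with successive quotients, and
$$
x/\ker\Fr=\Fr\circ x,\qquad x/\cG[p]=x .
$$
\end{enumerate}
\end{prop}
\begin{proof}
(1) follows from the Serre--Tate theorem and the description of $\cA[p^\infty]$.

For (2), let $\mathcal H$ be a $p$-divisible group over $\cM_v$. The Hodge and conjugate filtrations show that $\det\omega_{\mathcal H}\otimes\det\omega_{\mathcal H^\vee}^{-1}$ is isomorphic to its $p$-th power, hence is torsion. Applying this to the factors of $\cA[\fp^\infty]$, we see that $\det\omega_{\cA}$ equals $\omega^2$ up to torsion. It is ample, since the map to the Siegel moduli space is finite (\cite{FC}, V.2).

For (3), let $D^\perp\subset\cA[\bar\fp^j]$ be the annihilator of $D\subset\cA[\fp^j]$ under the Weil pairing. Then $D\times D^\perp$ is maximal isotropic in $\cA[p^j]$, so $p^j\lambda$ descends to a prime-to-$p$ polarization of the quotient. With the induced $\mathcal O_F$-action and level structure, the quotient is a point $x/D$. It is characterized by an isogeny which multiplies the polarization by $p^j$ and whose kernel has $\fp$-part $D$. This gives the compatibilities. The Frobenius isogeny of $\cA$ gives the first formula. For the second, put
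$$
\gamma=\varpi_{\tau_0}\bar\varpi_{\tau_0}^{-1}\prod_{\tau\in\Phi}\bar\varpi_\tau^{\,n+1}\in\mathcal O_F .
$$
Then $\gamma\bar\gamma=p^{n+1}$, and the kernel of $\gamma:\cA\to\cA$ has $\fp$-part $\cG[p]$. Since $\gamma$ is a unit outside $p$ and $\gamma\equiv1\bmod M$, it preserves the level structure.
\end{proof}

\subsection{Height strata}\label{subsec-strata}
Put $X_1=X_v$. Inductively, multiplication by $p$ on $\cG|_{X_j}$ factors as $V_j\circ\Fr^j$. The cotangent map of $V_j$ is a section $u_j$ of $\omega^{p^j-1}$ on $X_j$, and $X_{j+1}$ is defined as its zero scheme. So $X_j$ is the locus where the connected part of $\cG$ has height at least $j$.

At a point where this height is $e$, local lifts of $u_1,\ldots,u_{e-1}$ form part of a regular system of parameters. This follows from \ref{prop-moduli} (1) and \cite{Dr}, \S4 (see also \cite{HT}, II.1, and \cite{It}). Hence $X_{j+1}$ is a smooth ample divisor in $X_j$ for $1\leq j\leq n$, and $X_j$ is geometrically irreducible for $j\leq n$. We put
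$$
S=X_{n-1},\qquad C=X_n,\qquad d=\deg(\omega|_C).
$$
We have $\Sigma=X_{n+1}(\bar\F_p)$, and
\begin{equation}\label{eq-degrees}
(C^2)_S=(p^{n-1}-1)d,\qquad |\Sigma|=(p^n-1)d .
\end{equation}
For $x\in\Sigma$ we have $\cG_x[p]=\ker\Fr^{n+1}$. So $\Fr^{n+1}x=x$ by \ref{prop-moduli} (3), that is, $\Sigma\subset X_v(k)$.

\subsection{Restriction of coverings}\label{subsec-restriction}
Suppose that $Y\to T$ satisfies \eqref{eq-coord}. A geometric point with $\Delta\neq0$ cannot be fixed by any $g\neq1$. So $Y$ is a $G$-torsor over $\{\Delta\neq0\}$. For two geometric points $y_1,y_2$ in one fiber over this set, the sum $\sum_ia_i(y_1)a'_i(y_2)$ is non-zero if and only if $y_1=y_2$.

\begin{lem}\label{lem-restriction}
Let $T$ be a smooth connected projective variety of dimension at least $2$ over $\bar\F_p$, with an ample line bundle $\omega$. Let $T'\in|\omega^m|$ be a smooth divisor. Let $Y\to T$ be a $G$-covering of complexity at most $b$, with $4b<m$. Then $\Delta|_{T'}\neq0$, and the normalization $Y_{T'}$ of $Y\times_TT'$ is a $G$-covering of $T'$ of complexity at most $b$. Moreover $\pi_0(Y_{T'})\to\pi_0(Y)$ is bijective.
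\end{lem}
\begin{proof}
If $Y$ is \'etale, this is the connectedness of ample divisors. Assume \eqref{eq-coord}. Since $\omega^{2b-m}$ has no non-zero section, $\Delta|_{T'}\neq0$. The Cartier divisor $Y\times_TT'$ in the normal scheme $Y$ is therefore generically reduced, hence reduced. The identity \eqref{eq-coord} pulls back to $Y_{T'}$.

Let $Y_0$ be a component of $Y$, and put $E=Y_0\times_TT'$. Let $\epsilon$ be the characteristic function of a component of $Y_{T'}$ lying over $E$. The sections $\sum_gg^*(a'_i\epsilon)$ descend to sections $t_i\in H^0(T',\omega^b)$. So $\theta=\sum_ia_it_i$ is a section of $\omega^{2b}$ on $E$ itself. By \eqref{eq-coord} it equals $\Delta\epsilon$ generically, and hence $\theta(\theta-\Delta)=0$.

Let $q$ be a power of $p$. The $q$-th powers of local lifts of $\theta$ glue to a section of $\omega^{2bq}$ on the divisor $qE$. For large $q$ we have $H^1(Y_0,\omega^{(2b-m)q})=0$ by the lemma of Enriques--Severi--Zariski (\cite{Ha}, III.7.8). So this section extends to $s\in H^0(Y_0,\omega^{2bq})$. The product $s(s-\Delta^q)$ vanishes on $qE$. It thus comes from a section of $\omega^{(4b-m)q}$, and is zero. As $Y_0$ is integral, $s=0$ or $s=\Delta^q$. So $\epsilon$ is constant over $E$, and $E$ is irreducible.
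\end{proof}

\subsection{Intersection numbers}\label{subsec-intersection}
Let $W$ be a normal projective surface over $\bar\F_p$, not necessarily connected. We use Mumford's $\Q$-valued intersection product of Weil divisors \cite{Mu}, defined by pulling back to a resolution. If one of the divisors is Cartier, it is the usual degree. For effective divisors without common component it is a sum of non-negative local terms, and these are the usual multiplicities at smooth points.

Fix an ample class on $W$. A divisor with complex coefficients is {\it primitive} if it has degree zero on each connected component of $W$. By the Hodge index theorem on the resolution, primitive divisors $D$, $E$ satisfy $D\cdot\bar D\leq 0$, and hence
\begin{equation}\label{eq-hodge}
|D\cdot E|^2\leq(-D\cdot\bar D)(-E\cdot\bar E).
\end{equation}

\section{A Hecke correspondence at $p$}
In this section and the next we extend scalars to $\bar\F_p$.

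\subsection{Construction}
Over $S\setminus C$, the group $\cG[p]/\ker\Fr^{n-1}$ is \'etale, of order $p^2$, and killed by $p$. Its subgroups of order $p$ are classified by a finite \'etale covering $Z^\circ\to S\setminus C$ of degree $p+1$. Let $\alpha:Z\to S$ be the normalization of $S$ in $Z^\circ$.

Over $Z^\circ$, the inverse image of the universal subgroup is a subgroup $D\subset\alpha^*\cG[p]$ of order $p^n$. It extends to $Z$. Indeed, the scheme of subgroups of order $p^n$ of $\cG[p]$ is closed in a Grassmannian over $S$. Its fibers are finite because $\cG$ has dimension one. So it is finite over $S$, and the map from $Z^\circ$ extends because $Z$ is normal. The extension contains $\ker\Fr^{n-1}$, as this is a closed condition.

Put $\beta=\alpha/D:Z\to\cM_v$. We obtain a factorization of $V_{n-1}$ into isogenies of degree $p$,
$$
\alpha^*\cG^{(p^{n-1})}\xrightarrow{\ \phi_1\ }\beta^*\cG\xrightarrow{\ \phi_2\ }\alpha^*\cG .
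$$
Let $A$ and $B$ be the zero schemes of the cotangent maps of $\phi_2$ and $\phi_1$ respectively. The composite of these maps is $\alpha^*u_{n-1}$. So $A$ and $B$ are effective Cartier divisors, and in additive notation
\begin{equation}\label{eq-classes}
A+B=\alpha^*C,\qquad A\sim\beta^*\omega-\alpha^*\omega,\qquad B\sim p^{n-1}\alpha^*\omega-\beta^*\omega .
\end{equation}

\subsection{The two curves}
\begin{prop}\label{prop-curves}
\begin{enumerate}
\item $\alpha=\Fr\circ\beta$ on $A$, and $\beta=\Fr^n\circ\alpha$ on $B$.
\item $\beta^*\omega\cdot A=\alpha^*\omega\cdot B=d$, and
$$
A^2=-(p-1)d,\qquad B^2=-(p-1)p^{n-1}d,\qquad A\cdot B=|\Sigma| .
$$
\item Both $\alpha$ and $\beta$ map $A\cap B$ bijectively to $\Sigma$. At these points $Z$ is smooth, and $A$, $B$ meet transversally.
\item $Z$ is irreducible and $\beta(Z)\subset S$. The curves $A$, $B$ are integral, and $\beta:A\to C$, $\alpha:B\to C$ are birational.
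\end{enumerate}
\end{prop}
\begin{proof}
An isogeny of degree $p$ between one dimensional groups has kernel $\ker\Fr$ if its cotangent map is zero. So on $A$ we have
$$
\alpha=\alpha/\cG[p]=\beta/\ker\phi_2=\Fr\circ\beta ,
$$
and on $B$ we have $D=\ker\Fr^n$. This shows (1).

Put $e=\beta^*\omega\cdot A$ and $e'=\alpha^*\omega\cdot B$. By (1), $\alpha^*\omega\cdot A=pe$ and $\beta^*\omega\cdot B=p^ne'$. By \eqref{eq-classes},
$$
A^2=-(p-1)e,\qquad B^2=-(p-1)p^{n-1}e',\qquad A\cdot B=(p^n-1)e=(p^n-1)e' .
$$
Hence $e=e'$ and $(A+B)^2=(p+1)(p^{n-1}-1)e$. On the other hand $(\alpha^*C)^2=(p+1)(p^{n-1}-1)d$ by \eqref{eq-degrees}. So $e=d$, which gives (2).

A point lies in $A\cap B$ exactly when $\ker V_{n-1}$ is connected there. So $A\cap B=\alpha^{-1}(\Sigma)$ as sets. This set has at least $|\Sigma|$ points, and each contributes at least $1$ to $A\cdot B=|\Sigma|$. Therefore there is one point over each point of $\Sigma$, and its maximal ideal is generated by the equations of $A$ and $B$. The assertion on $\beta$ follows from (1). This shows (3).

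Every component of $Z$ maps onto $S$, so $Z$ is connected by (3), hence irreducible. Thus $\beta(Z)\subset X_v$. Isogenies preserve the height of the connected part, so $\beta(Z)\subset S$. Finally $\beta|_A$ and $\alpha|_B$ are finite by (1), with image $C$. By (2) they push the cycles $A$ and $B$ forward to $C$ with multiplicity one. So $A$ and $B$ are irreducible, generically reduced, and birational to $C$. They are reduced because they are Cartier divisors on a normal surface.
\end{proof}

\section{Proof of theorem B}
Let $Y$ be as in theorem B. We apply lemma \ref{lem-restriction} along the chain $X_1\supset\cdots\supset X_n$. It shows that $\Delta|_C\neq0$, and that the restricted coverings $Y_S$ and $Y_C$ are irreducible. The same holds for $Y^{(p)}$ and the twisted section $\Delta^{(p)}$. Counting the zeros of $\Delta$ on $C$, we get
\begin{equation}\label{eq-bad}
|\Sigma\setminus\Sigma_0|\leq 2bd .
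\end{equation}

\subsection{The subgroup $H$}\label{subsec-H}
Let $Z_0\subset Z$ be the open set where $\beta^*\Delta$ and $\alpha^*\Delta^{(p)}$ do not vanish. It meets $A$ and $B$. Over $Z_0$ we have the $G\times G$-torsor $\beta^*Y\times_{Z_0}\alpha^*Y^{(p)}$. Let $\pi:W\to Z$ be the normalization of $Z$ in this torsor. By normality the projections extend to morphisms
$$
y:W\to Y,\qquad y':W\to Y^{(p)}
$$
lying over $\beta$ and $\alpha$.

Over $A\cap Z_0$, the points $y'$ and $\Fr\,y$ lie in the same fiber of $Y^{(p)}$, by \ref{prop-curves} (1). So $\pi^{-1}(A\cap Z_0)$ is the disjoint union of the loci $y'=g\,\Fr\,y$ for $g\in G$. Each is isomorphic to the pull-back of $Y_C$ by $\beta$, so it is irreducible by \ref{prop-curves} (4). Let $A_g$ be its closure. In the same way, let $B_h$ be the closure of the locus $y=h\,\Fr^ny'$ over $B\cap Z_0$. These are prime divisors, of degree $|G|$ over $A$ and $B$ respectively, and
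$$
\pi^*A=\sum_{g\in G}A_g,\qquad \pi^*B=\sum_{h\in G}B_h .
$$
The element $(g_1,g_2)\in G\times G$ sends $A_g$ to $A_{g_2gg_1^{-1}}$ and $B_h$ to $B_{g_1hg_2^{-1}}$.

Let $W_1$ be the connected component of $W$ containing $A_1$. Its stabilizer contains the diagonal. So the stabilizer is $\{(g_1,g_2):g_1H=g_2H\}$ for a normal subgroup $H$ of $G$. This is our $H$. The components of $W$ are the $W_g=(1,g)W_1$ for $g\in G/H$, and $A_g\subset W_g$.

Choose $h_0$ with $B_{h_0}\subset W_1$. Every element $(g,h_0^{-1}gh_0)$ stabilizes $B_{h_0}$, hence $W_1$. So $h_0$ is central modulo $H$. Moreover $B_h\subset W_{h^{-1}h_0}$. Therefore $A_g$ and $B_h$ can meet only if $hg\in h_0H$.

Take $x\in\Sigma_0$. The point of $A\cap B$ at which $\beta=x$ has $\alpha=\Fr\,x$, so it lies in $Z_0$. The points of $W$ above it are the pairs $(y,g\,\Fr\,y)$, with $y$ above $x$ and $g\in G$. Since $\Fr^n(g\,\Fr\,y)=g\sigma_yy$, we find from \ref{prop-curves} (3) that
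\begin{equation}\label{eq-meet}
(y,g\,\Fr\,y)\ \text{is a transversal intersection point of}\ A_g\ \text{and}\ B_{\sigma_y^{-1}g^{-1}},
\end{equation}
and that it lies on no other $A_{g'}$ or $B_{h'}$. In particular $\sigma_y\in h_0^{-1}H$. This proves \ref{thmB} (1).

\subsection{Ramification}
We prove \ref{thmB} (2), first over $S$.

\begin{lem}\label{lem-ram}
$Y_S/H$ is \'etale over $S$.
\end{lem}
\begin{proof}
Over the generic point of $Z$, the quotient $W_1/(H\times H)$ is the graph of an isomorphism
$$
\beta^*(Y_S/H)\simeq\alpha^*(Y_S^{(p)}/H).
$$
Let $R\subset S$ be the reduced branch locus of $Y_S/H$. It is a divisor by the purity theorem of Zariski--Nagata (\cite{SGA}, X.3.4), and it does not contain $C$. The branch locus of $Y_S^{(p)}/H$ is $R^{(p)}$, and $\Fr^*R^{(p)}=pR$.

The map $\alpha$ is \'etale over $S\setminus C$. So $\alpha^*R^{(p)}$ is reduced, and the right side above is ramified along each of its components. The left side is unramified outside $\beta^{-1}(R)$. Hence $\beta^*R-\alpha^*R^{(p)}$ is effective, and it does not contain $A$. By \ref{prop-curves} (1) and (4),
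$$
0\leq(\beta^*R-\alpha^*R^{(p)})\cdot A=(1-p)\,(R\cdot C).
$$
Since $C$ is ample on $S$, we conclude that $R$ is empty.
\end{proof}

If $n=2$, this is the assertion. If $n\geq3$, the Lefschetz theorem (\cite{SGA}, XII.3.5) gives $\pi_1(S)\simeq\pi_1(X_v)$. So $Y_S/H$ is the restriction of a connected \'etale Galois covering $X'\to X_v$. Apply lemma \ref{lem-restriction} to the $G$-covering $Y\times_{X_v}X'$ of $X'$, along the inverse images of the strata. We get isomorphisms of $G$-sets
$$
\pi_0(Y\times_{X_v}X')\simeq\pi_0(Y_S\times_S(Y_S/H))\simeq G/H .
$$
So the intersection of the function fields of $Y$ and $X'$ is the function field of $Y/H$. As $X'$ has degree $[G:H]$, it follows that $Y/H\simeq X'$, which is \'etale.

\subsection{Hodge index argument}
We prove \ref{thmB} (3). The complexity enters through the following lemma.

\begin{lem}\label{lem-sheets}
For all $g,h\in G$,
$$
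\sum_{g'\neq g}A_g\cdot A_{g'}\leq 2bp\,|G|\,d,\qquad \sum_{h'\neq h}B_h\cdot B_{h'}\leq 2bp^n|G|\,d .
$$
\end{lem}
\begin{proof}
If $Y$ is \'etale, the $A_g$ are disjoint, and so are the $B_h$. Otherwise consider
$$
s=\sum_i y'^*a_i^{(p)}\cdot(g\circ\Fr\circ y)^*a_i'^{(p)} ,
$$
a section of $\pi^*(\alpha^*\omega^b\otimes\beta^*\omega^{bp})$. By \ref{subsec-restriction}, it vanishes along $A_{g'}$ for every $g'\neq g$, and not along $A_g$. So the first sum is at most the degree of this line bundle on $A_g$. By \ref{prop-curves}, that degree is $2bp|G|d$.

For the second sum use $\sum_iy^*a_i\cdot(h\circ\Fr^n\circ y')^*a'_i$. It is a section of $\pi^*(\beta^*\omega^b\otimes\alpha^*\omega^{bp^n})$, which has degree $2bp^n|G|d$ on $B_h$.
\end{proof}

Let $\chi$ be as in \ref{thmB} (3), and put
$$
A_\chi=\sum_g\chi(g)A_g,\qquad B_\chi=\sum_h\chi(h)B_h .
$$
The representation has no non-zero $H$-invariant vector, because $H$ is normal. So $\chi$ has sum zero on each coset of $H$. The $A_g$ contained in a given component of $W$ are indexed by a coset of $H$, and they all have the same degree for the ample class $\pi^*\alpha^*\omega$. The same is true of the $B_h$. Hence $A_\chi$ and $B_\chi$ are primitive.

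Put $r_g=\sum_{g'\neq g}A_g\cdot A_{g'}$. Then $A_g^2+r_g=A_g\cdot\pi^*A=-|G|(p-1)d$. We use $A_g\cdot A_{g'}\geq0$ for $g\neq g'$, the inequality $2|\chi(g)\chi(g')|\leq|\chi(g)|^2+|\chi(g')|^2$, and $\sum_g|\chi(g)|^2=|G|$. With lemma \ref{lem-sheets} they give
$$
-A_\chi\cdot\bar A_\chi\leq\sum_g|\chi(g)|^2(-A_g^2+r_g)\leq|G|^2d\,(p-1+4bp).
$$
Similarly $-B_\chi\cdot\bar B_\chi\leq|G|^2d\,p^{n-1}(p-1+4bp)$. By \eqref{eq-hodge},
\begin{equation}\label{eq-cross}
|A_\chi\cdot B_\chi|\leq|G|^2d\,p^{(n-1)/2}(p-1+4bp).
\end{equation}

We now compute the left side. Write $A_g\cdot B_h=m(g,h)+e(g,h)$, where $m(g,h)$ is the contribution of the points lying over $\Sigma_0$ under $\beta\circ\pi$. By \eqref{eq-meet} and the orthogonality relations,
$$
\sum_{g,h}\chi(g)\chi(h)m(g,h)=\sum_{x\in\Sigma_0}\sum_{y\mapsto x}\sum_g\chi(g)\chi(\sigma_y^{-1}g^{-1})=\frac{|G|^2}{\chi(1)}\sum_{x\in\Sigma_0}\overline{\chi(\sigma_x)} .
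$$
Every row and column of the matrix $(A_g\cdot B_h)$ has sum $|G||\Sigma|$, and every row and column of $(m(g,h))$ has sum $|G||\Sigma_0|$. Since $e(g,h)\geq0$, it follows from \eqref{eq-bad} that
$$
\Bigl|\sum_{g,h}\chi(g)\chi(h)e(g,h)\Bigr|\leq|G|^2\,|\Sigma\setminus\Sigma_0|\leq2bd\,|G|^2 .
$$
Together with \eqref{eq-cross} and \eqref{eq-degrees}, this yields
$$
\frac1{\chi(1)}\Bigl|\sum_{x\in\Sigma_0}\chi(\sigma_x)\Bigr|\leq\frac{p^{(n-1)/2}(p-1+4bp)+2b}{p^n-1}\,|\Sigma| .
$$
We have $p^{n-1}(p-1)\leq p^n-1$. If $b\geq1$, then $p\geq7$, and so $4p^n+2p^{(n-1)/2}\leq5(p^n-1)$. Thus the right side is at most $(1+5b)p^{-(n-1)/2}|\Sigma|$. Theorem B is proved. \qed

\section{Character sums}
\begin{proof}[Proof of corollary \ref{corB}]
For (1), multiply $s$ by a constant so that $\psi=\chi\circ\Tr_{k/\F_p}$, with $\chi$ a non-trivial character of $G=\F_p$. Let $Y$ be the $G$-covering given by $\xi^p-\xi=f$. It is totally ramified along a pole of order prime to $p$. So it is geometrically irreducible and has no non-trivial \'etale subcovering.

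Along a pole of $\xi$ we have $p\ord\xi=\ord f\geq-\ord t$. So $t\xi^i$ is a regular section of $\omega^b$ for $0\leq i<p$. Write
$$
1-(\xi-\xi')^{p-1}=\sum_{i=0}^{p-1}\xi^iP_i(\xi'),\qquad\deg P_i<p .
$$
Then \eqref{eq-coord} holds with $a_i=t\xi^i$, $a'_i=tP_i(\xi)$ and $\Delta=t^2$. Theorem B applies, and $H=G$ by its part (2). Since $\sigma_x=\Tr_{k/\F_p}f(x)$, part (3) is the required estimate.

For (2), take $G=\mu_m$ and the covering $\xi^m=f$. It is again totally ramified along a divisor. For $0\leq i<m$, the sections $t\xi^i$ and $s\xi^{-i}$ are regular, since their $m$-th powers are. So \eqref{eq-coord} holds with $a_i=t\xi^i$, $a'_i=m^{-1}s\xi^{-i}$ and $\Delta=st$. Here $\sigma_x=f(x)^{(|k|-1)/m}$, and $\eta(f(x))=\chi(\sigma_x)$ for a faithful character $\chi$ of $G$. We conclude as before.
\end{proof}

\begin{proof}[Proof of corollary \ref{corbox}]
Write $f_i=s_i/t$ with $s_i,t\in H^0(X,\omega^b)$. We may assume that $p$ is large. Then $t,s_1,\ldots,s_r$ remain linearly independent modulo $v$. So for non-zero $(c_i)\in k^r$, the function $\sum c_if_i$ is non-constant and has a pole. The order of this pole is at most $b\,(\omega^n)<p$.

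By \ref{corB} (1), every non-trivial character of $k^r$ therefore has sum $O(p^{-(n-1)/2}|\Sigma|)$ over the points $(f_i(x))_i$ with $x\in\Sigma$, $t(x)\neq0$. By \eqref{eq-bad}, only $O(p^{-n}|\Sigma|)$ points are omitted. Expand the characteristic function of $J$ in characters. The constant term is $|J|/|k|^r$, and the sum of the absolute values of the coefficients is $O((\log p)^{r(n+1)})$. The corollary follows.
\end{proof}

\section{Proof of theorem A}
We first restate theorem B for conjugacy classes. Keep its notation, let $zH$ be the coset given by part (1), and put $\varepsilon=(1+5b)p^{-(n-1)/2}$.

\begin{prop}\label{prop-classes}
For every conjugacy class $c$ of $G$,
$$
\left|\frac{|\{x\in\Sigma_0:\sigma_x=c\}|}{|\Sigma|}-\frac{|c\cap zH|}{|H|}\right|\leq\varepsilon\,|c|^{1/2}.
$$
\end{prop}
\begin{proof}
For an irreducible character $\chi$, put
$$
E(\chi)=\frac1{|\Sigma|}\sum_{x\in\Sigma_0}\chi(\sigma_x)-\frac1{|H|}\sum_{g\in zH}\chi(g).
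$$
If the representation is non-trivial on $H$, the second sum vanishes, and $|E(\chi)|\leq\varepsilon\chi(1)$ by \ref{thmB} (3). Otherwise $E(\chi)=-\chi(z)|\Sigma\setminus\Sigma_0|/|\Sigma|$, and the same bound follows from \eqref{eq-bad}. The difference to be estimated is $|c||G|^{-1}\sum_\chi\overline{\chi(c)}E(\chi)$. We conclude by the Cauchy--Schwarz inequality, since $\sum_\chi|\chi(c)|^2=|G|/|c|$ and $\sum_\chi\chi(1)^2=|G|$.
\end{proof}

\begin{rem}
Take $c=\{1\}$, and let $Y$ be \'etale of any degree. If the proportion of supersingular points which split completely in $Y$ exceeds $\frac12+p^{-(n-1)/2}$, then $H=\{1\}$, and all of them split completely.
\end{rem}

Now let $Y\to X$ be as in theorem A. Choose a non-zero section $\delta$ of a positive power of $\omega$ which vanishes on the branch locus. Over the affine set $\{\delta\neq0\}$ we have $Y\times_XY\simeq G\times Y$. Write the characteristic function of the diagonal as a finite sum of tensors, and multiply both factors of each by a high power of $\delta$. This gives \eqref{eq-coord} for some $b$.

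These data spread out over an open subset of $\mathrm{Spec}\,\mathcal O_K$. So for all but finitely many admissible $v$, the reduction $Y_v\otimes k$ is a $G$-covering satisfying B-1) and B-2) with the same $b$. An element of $G$ with a fixed point on $Y$ has one on $Y_v$, by properness. By \ref{thmB} (2) it lies in $H$, and hence $I\subset H$. Theorem A follows from proposition \ref{prop-classes} and \eqref{eq-bad}. \qed

\end{document}
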